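# A rigorous route to spatiotemporal chaos in an extended 1D array of identical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on a line of convective hotspots show oscillating clusters with stationary fronts that begin to beat as the heating grows. We prove that such a route exists in the discrete cubic–quintic Ginzburg–Landau equation, and we continue it to extensive chaos. The array is autonomous and homogeneous, with linear nearest-neighbor coupling. For every cluster size $M\ge3$ there is an open set of coefficients for which increasing the linear gain produces three regimes. First, a synchronized cluster is stable. Next, it bifurcates supercritically to stable beats. At a larger gain, every arrangement of $K$ clusters with gaps of at least two sites is chaotic. In this last regime, all trajectories from an open set of initial states have a number of positive Lyapunov exponents that grows linearly with $K$, and almost all have an entropy that does so too. The coefficients and bounds do not depend on the length of the array.

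## I. INTRODUCTION

An extended system is spatiotemporally chaotic when its entropy and its number of unstable directions grow in proportion to its size [1]. Arrays of oscillators are a natural setting in which to ask how this state is reached, since they often break into synchronized clusters on the way.

Miranda and Burguete [2] followed this process in a row of about 80 thermoconvective hotspots. They found domains of alternating oscillation (ALT) inside a stationary cellular pattern (ST). With stronger heating the fronts become stationary, and the domains then bifurcate supercritically to a beating pattern (ZZ). A later study examined the phase synchronization [3]. The evidence in [2] consists of spectra, amplitudes and correlations at one array size. It leaves open whether local coupling is enough for this route, and whether the route leads to extensive chaos.

Pinned clusters are known numerically in Ginzburg–Landau lattices [4,5], and so are quasiperiodic breathers in driven lattices [6]. Bergland, Bramburger and Sandstede [7] proved the existence of single-frequency clusters in weakly coupled bistable chains and described their snaking branches.

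Proofs of space–time chaos began with lattices of maps that are already chaotic when uncoupled [8]. For Ginzburg–Landau equations, positive space–time topological entropy was obtained with external forcing [9] and with broken phase symmetry [10]. Those constructions give special invariant sets, which are not shown to attract. Closest to our method, Karatetskaia, Kazakov, Safonov and Turaev [11] found Lorenz attractors in four globally coupled phase oscillators. They observed that weakly linking such groups preserves chaos. There the groups are built into the network.

Here we prove the passage from synchronized clusters, through supercritical beats, to attracting extensive chaos in a homogeneous chain. The main step is to show that, for any cluster size, the two fronts of a cluster can obey the Shimizu–Morioka equations while all its other internal modes are damped. These equations are a known normal form for a symmetric triple instability [12], and Lorenz-type reductions of a Ginzburg–Landau equation appear in [13]. The use of volume expansion to obtain robust chaos is due to Turaev and Shilnikov [14].

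## II. MODEL SETUP

We consider a ring of $N$ identical oscillators,

$$
\dot A_j=f(|A_j|^2)A_j+\kappa\,(A_{j+1}+A_{j-1}),\qquad f(I)=\mu+i\nu+\beta_3I+\beta_5I^2, \tag{1}
$$

with $A_j,\beta_3,\beta_5,\kappa\in\mathbb C$. The real gain $\mu$ is the control parameter. The frequency $\nu$ can be changed freely by passing to a rotating frame.

We read $\mathrm{Re}[(-1)^jA_j]$ as the oscillating signal of hotspot $j$. Then $A_j=0$ represents ST, and a uniform $A_j$ represents ALT. Our coefficients will satisfy $\mu<0<\mathrm{Re}\,\beta_3$ and $\mathrm{Re}\,\beta_5<0$, the signs of a subcritical oscillatory instability.

An *arrangement* is a set of $K$ blocks of $M$ consecutive sites, separated by gaps of at least two sites. A solution has *clusters with stationary fronts* on the arrangement if, for all $t\ge0$, $|A_j|>0.9$ on the blocks and $|A_j|<0.1$ elsewhere.

### Measuring chaos

The finite-time Lyapunov exponents $\chi_1(t)\ge\chi_2(t)\ge\dots$ are $t^{-1}$ times the logarithms of the singular values of the linearized flow. The *entropy of a trajectory* is the supremum of the Kolmogorov–Sinai entropies of the limit points of its empirical measures, sampled at integer times.

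Besides standard tools, we use two published results.

**(a) Burguet [15].** For a $C^\infty$ map of a compact manifold, the entropy of Lebesgue-almost every trajectory is at least $\limsup_{t\to\infty}\sum_{i\le n}\chi_i(t)$, for every $n$.

**(b) Capiński, Turaev and Zgliczyński [16].** Write the Shimizu–Morioka system as

$$
\frac{dX}{ds}=Y,\qquad \frac{dY}{ds}=(g-Z)X-\lambda Y,\qquad \frac{dZ}{ds}=-Z+X^2. \tag{2}
$$

It has a Lorenz attractor at parameters $(\lambda_*,g_*)$ arbitrarily close to $(a_0,a_0+1)$, where $a_0\approx1.724$. In particular, there is a compact, asymptotically stable invariant set $\mathcal A$ with a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two. The flow contracts $E^s$ and expands area in $E^{cu}$ at uniform exponential rates.

The proof of (b) is computer assisted. We fix one such pair, $\lambda_*\approx1.72$ and $g_*\approx2.72$.

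## III. RESULTS AND DISCUSSION

### A. An overview of the route

**Theorem 1.** *Let $M\ge3$. There are a nonempty open set of coefficients $(\beta_3,\beta_5,\kappa)$, an increasing affine function $g=g(\mu)$, an open interval $J\ni g_*$ and constants $h,n_*>0$, all independent of $N$, for which Eq. (1) has the following regimes. In each of them the fronts are stationary, and adjacent phases within a cluster differ by less than $\pi/4$.*

*(i) A synchronized cluster. For $K=1$ there are thresholds $g_1$ near $0$ and $g_2$ near $g_H=\lambda_*(1+\lambda_*)/2\approx2.35$. For $-1\le g<g_2$ there is an orbitally asymptotically stable cluster with a single frequency. It is mirror symmetric up to $g_1$, where it splits into a stable mirror pair.*

*(ii) Beats. At $g_2$ this cluster undergoes a nondegenerate supercritical Hopf bifurcation. For $g$ slightly above $g_2$ there is a stable solution $A_j=e^{i\omega_vt}Q_j(t)$, with $Q$ periodic and with intensities modulated by an amount of order $\sqrt{g-g_2}$.*

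*(iii) Extensive chaos. For $g\in J$ and every arrangement of $K$ blocks, there is a nonempty open set of initial states whose trajectories all satisfy*

$$
\liminf_{t\to\infty}\ \sum_{i=1}^{3K}\chi_i(t)\ \ge\ hK. \tag{3}
$$

*For large $t$, at least $n_*K$ exponents exceed $h/6$. Lebesgue-almost every such trajectory has entropy at least $hK$.*

One may take $K=\lfloor N/(M+2)\rfloor$. Ruelle's inequality bounds the entropy above by a constant times $N$, so the order $N$ is then exact.

| Reduced gain | Regime | State of system (2) |
|---|---|---|
| $-1\le g<g_2$ | synchronized cluster | stable equilibrium |
| just above $g_2$ | beating cluster | stable cycle |
| $g\in J$ | extensive chaos | Lorenz attractor in each cluster |

Beats can also arise directly from a symmetric cluster that is almost exactly alternating.

**Theorem 2.** *For every $M\ge3$ there is a smooth one-parameter family of coefficients along which a stable, mirror-symmetric, single-frequency cluster bifurcates supercritically to stable beats. Its phase differences can be made as small as desired.*

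We construct the cluster in Sec. B and reduce its dynamics to (2) in Sec. C. Sections D and E prove the theorems.

### B. Phase locking inside a cluster

Number the sites of a cluster $1,\dots,M$, and let $\theta_j$ be their phases. For a phase lag $\alpha$, put $\phi_j=\alpha+\theta_{j+1}-\theta_j$. At leading order the profile will satisfy

$$
\sin\phi_1=\Omega,\qquad \sin\phi_j+\sin(2\alpha-\phi_{j-1})=\Omega\quad(1<j<M), \tag{4}
$$

with the mirror symmetry $\phi_{M-j}=2\alpha-\phi_j$. For interior sites define

$$
a_j^+=\cos\phi_j,\qquad a_j^-=\cos(2\alpha-\phi_{j-1})=a^+_{M+1-j},
$$

$$
(\mathcal L\psi)_j=a_j^+(\psi_{j+1}-\psi_j)+a_j^-(\psi_{j-1}-\psi_j).
$$

Suppose that all $a_j^\pm$ are positive. The restriction $L$ of $\mathcal L$ to zero boundary values generates a random walk absorbed at the ends. Its eigenvalues therefore have negative real parts. Define $u$ and $y$ by

$$
\mathcal Lu=-1,\quad u_1=u_M=0;\qquad \mathcal Ly=0,\quad y_1=-y_M=1.
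$$

Under reflection $u$ is even and $y$ is odd. The strong maximum principle gives $\Delta:=1-y_2>0$. Finally, set

$$
q=-\cos\phi_1,\qquad r_j^2=q+a_j^++a_j^-,\qquad D=1-qu_2. \tag{5}
$$

If $D\ne0$, the solution of (4) is nondegenerate. Indeed, a symmetric solution $(\hat\theta,\hat\Omega)$ of the linearized equations, with $\hat\theta_1=\hat\theta_M=0$, satisfies $\mathcal L\hat\theta=\hat\Omega$ and $-q\hat\theta_2=\hat\Omega$. Hence $\hat\theta=-\hat\Omega u$ and $D\hat\Omega=0$.

**Lemma 1.** *For every $M\ge3$, Eq. (4) has solutions with $0<\alpha<\pi/2$ and $a_j^\pm,r_j^2,D>0$, of each of two types:*

*(+) $q>0$, and $|\theta_{j+1}-\theta_j|<\pi/4$ for all $j$;*

*(−) $q<0$, and the phase differences are as small as desired.*

*Proof.* At $\alpha=0$ there is the solution $\phi_j=\Omega=0$. It has $q=-1$, $a_j^\pm=r_j^2=1$ and $D=1+u_2>0$. Its continuation to small $\alpha>0$ is of type (−).

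For type (+) we solve outward from the center. Let $n=\lceil M/2\rceil$. Start with $\phi_n=\alpha$ if $M$ is even, and with $\phi_n=\arcsin(\Omega/2)$ if $M$ is odd. Set

$$
\phi_{j-1}=2\alpha-\arcsin(\Omega-\sin\phi_j),\qquad j=n,\dots,2, \tag{6}
$$

and complete the sequence by symmetry. This solves all of (4) except $\sin\phi_1=\Omega$.

Take $\Omega=1$ and $\alpha\ge\pi/4$. If $0<\phi_j<\pi/2$, then

$$
\phi_{j-1}\ge\arccos(1-\sin\phi_j)>\phi_j.
$$

At $\alpha=\pi/4$ the first inequality is an equality, so $\phi_n<\dots<\phi_1<\pi/2$.

Now increase $\alpha$ until one of these angles first reaches $\pi/2$. This occurs at some $\alpha_M\in(\pi/4,\pi/3]$, because $\phi_n\ge\pi/6$ implies $\phi_{n-1}\ge2\alpha-\pi/6$. Only $\phi_1$ can reach $\pi/2$ at that moment, since $\phi_j=\pi/2$ with $j>1$ would give $\phi_{j-1}=2\alpha_M>\pi/2$. By (6), the reflected angles lie in $(0,\pi/2)$. Thus at $\alpha_M$ we have

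$$
a_j^\pm>0,\qquad q=0,\qquad r_j^2>0,\qquad D=1,\qquad |\theta_{j+1}-\theta_j|\le\frac\pi2-\alpha_M<\frac\pi4.
$$

Differentiating (6) gives $\partial\phi_1/\partial\alpha\ge2$. For small $\eta>0$ we can therefore put $\Omega=\cos\eta$ and solve $\phi_1=\pi/2+\eta$ for $\alpha$. This solves (4) with $q=\sin\eta>0$, and the strict inequalities persist. ∎

### C. Dynamics of the two fronts

Fix a profile from Lemma 1, take $r_j>0$, and abbreviate

$$
\zeta=2\alpha-\phi_1,\quad b=\cos\zeta=a_2^->0,\quad k=\tan\zeta,\quad c=\sin2\alpha>0,\quad P=2q\Delta.
$$

With $R=(|A|^2-1)/2$ and two small parameters $\varepsilon,\delta>0$, we choose

$$
f=-e^{i\vartheta}R^2+\delta^2(f_0+pR)+\delta^4m,\qquad \kappa=\delta^2e^{i(\vartheta+\alpha)}, \tag{7}
$$

where

$$
\begin{aligned}
\vartheta&=\frac\pi2-2\alpha-\varepsilon\gamma, &\qquad \gamma&=\frac{(\lambda-1)b}{\Delta},\\
p&=(1-ik)\left(e^{i(\vartheta+\phi_1)}-\varepsilon\right), &\qquad m&=\frac{\varepsilon^3(g+\lambda-1)}{PD}.
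\end{aligned} \tag{8}
$$

The constant $f_0\in\mathbb C$ is fixed below and does not depend on $g$. Changing $g$ therefore changes only $\mu$. For type (+), $g$ increases with $\mu$.

**Lemma 2.** *For any arrangement, there are coordinates consisting of a vector $\mathbf X_n\in\mathbb R^3$ and a phase $\Phi_n$ for each cluster, together with further variables $V$, in which Eq. (1) reads*

$$
\frac{d\mathbf X_n}{ds}=F(\mathbf X_n)+\mathcal E,\qquad \frac{d\Phi_n}{ds}=\mathcal E,\qquad \frac{dV}{ds}=\Lambda(V+\mathcal E),\qquad s=\varepsilon\delta^2t. \tag{9}
$$

*Here $F$ is the field (2) with $X^2$ replaced by $\mathrm{sgn}(q)X^2$. The constant matrix $\Lambda$ is block diagonal and satisfies*

$$
\|e^{\Lambda s}\|\le Ce^{-s/(C\varepsilon)},\qquad \int_0^\infty\|\Lambda e^{\Lambda s}\|\,ds\le C, \tag{10}
$$

*in both the maximum norm and the Euclidean norm.*

*On sets bounded in the maximum norm, each remainder $\mathcal E$ is at most $C\varepsilon^{1/4}+C_\varepsilon\delta^{1/2}$. The same holds for its derivatives, up to any fixed order, in the variables and in bounded $(\lambda,g)$. Each remainder involves a bounded number of variables, and each variable enters a bounded number of remainders. No constant depends on $N$ or on the arrangement.*

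*Proof.* All error terms below come from Taylor expansions of smooth functions, so their bounds also hold for derivatives.

*Step 1: a reference cluster.* On the cluster write $A_j=\sqrt{1+2R_j}\,e^{i\theta_j}$. Then

$$
\frac{\dot R_j}{1+2R_j}+i\dot\theta_j=f+\kappa\,\frac{A_{j+1}+A_{j-1}}{A_j}. \tag{11}
$$

Set $m=0$ and $A_{-1}=A_{M+2}=0$. We seek a symmetric equilibrium of the equations at sites $0,\dots,M+1$ with

$$
A_1=A_M=1,\qquad A_0=A_{M+1}=\delta^2G,\qquad R_j=\delta r_j\quad(1<j<M).
$$

The unknowns are $G$, the interior $r_j$ and $\theta_j$, and $f_0=e^{i\vartheta}(q-i\Omega)$.

After division by $\delta^2e^{i\vartheta}$ the equations are smooth in $\delta$. At $\delta=0$, the imaginary parts on the cluster are (4), and the real parts are the first two relations in (5). The outer equations give $G=4e^{i\alpha}$. The Jacobian is block triangular, and it is invertible because $D\neq0$ and $r_j\ne0$.

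The implicit function theorem now gives $f_0$, $G$, $R_j^*$ and $\theta_j^*$ for small $\delta$. From here on, $q$, $r_j$ and $\phi_j$ denote the values at $\delta=0$.

*Step 2: small $\delta$.* In each cluster put

$$
\begin{aligned}
R_j&=\delta^2\rho_j, & \theta_j&=\Phi+\delta^2(\psi_j-k\rho_j) &&(j=1,M),\\
R_j&=R_j^*+\delta^3\sigma_j, & \theta_j&=\theta_j^*+\Phi+\delta^2\psi_j &&(1<j<M).
\end{aligned}
$$

The condition $\psi_M=-\psi_1$ defines $\Phi$. Write $\dot\Phi=\delta^4w$, and let a prime denote differentiation with respect to $\delta^2t$.

At an outside site next to a cluster, put $A_j=\delta^2Ge^{i\Phi}+\delta^3B_j$. At the other outside sites, put $A_j=\delta^3B_j$. The gap condition makes this unambiguous. Step 1 cancels the forcing of order $\delta^2$, and the remaining forcing is $O(\delta^4)$. Hence

$$
\dot B_j=-\tfrac14e^{i\vartheta}B_j+O(\delta). \tag{12}
$$

At the left front, subtract the reference equation from (11) and divide by $\delta^4$:

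$$
(1-ik)\rho_1'+i(w+\psi_1')=m+p\rho_1-e^{i\vartheta}\rho_1^2+e^{i(\vartheta+\phi_1)}\left[i(\psi_2-\psi_1)-(1-ik)\rho_1\right]+O(\delta).
$$

The outside neighbor contributes only to the error. By (8), the terms linear in $\rho_1$ on the right sum to $-\varepsilon(1-ik)\rho_1$. We also have

$$
1-ik=e^{-i\zeta}/b,\qquad ie^{i(\vartheta+\phi_1)}=-e^{-i(\zeta+\varepsilon\gamma)}.
$$

Take the real part of the front equation. Then multiply the front equation by $e^{i\zeta}$ and take the imaginary part. Up to $O(\delta)$, the results are

$$
\rho_1'=m-\varepsilon\rho_1-\rho_1^2\cos\vartheta-(\psi_2-\psi_1)\cos(\zeta+\varepsilon\gamma), \tag{13}
$$

$$
b(w+\psi_1')=m\sin\zeta-\rho_1^2\cos(\phi_1+\varepsilon\gamma)+(\psi_2-\psi_1)\sin(\varepsilon\gamma). \tag{14}
$$

The right front obeys the same equations with the indices $(1,2)$ replaced by $(M,M-1)$.

At an interior site, (11) becomes

$$
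\delta\sigma_j'+i(w+\psi_j')=m+e^{i\vartheta}\left[-2r_j\sigma_j+\ell_j+i(\mathcal L\psi)_j\right]+O(\delta),
$$

where $\ell_j$ is a real linear function of $\psi$ and $\rho$. In particular, an adjacent front amplitude contributes $e^{i\zeta}(1-ik)\rho=\rho/b$ to the bracket, which is real. This is the purpose of the shift $-k\rho_j$ in the front phases.

Let $\bar\sigma_j(\psi,\rho,m)$ be the value of $\sigma_j$ at which the displayed terms on the right have zero real part. Put $\sigma_j=\bar\sigma_j+\delta^{1/2}S_j$. Then

$$
\delta S_j'=-2r_jS_j\cos\vartheta+O(\delta^{1/2}), \tag{15}
$$

$$
(w+\psi_j')\cos\vartheta=(\mathcal L\psi)_j-m\sin\vartheta+O(\delta^{1/2}). \tag{16}
$$

*Step 3: small $\varepsilon$.* Write $\rho_1=z+x$ and $\rho_M=z-x$. Introduce $X,Y,Z$ and the interior variables $W_j$ by

$$
x=\frac{\varepsilon^{3/2}X}{\sqrt{|P|Dc}},\qquad b\Delta\,\psi_1=\frac{\varepsilon^{5/2}(X+Y)}{\sqrt{|P|Dc}},\qquad z=\frac{\varepsilon^2(g+\lambda-1-Z)}{P}, \tag{17}
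$$

$$
\psi_j=y_j\psi_1+\frac qb\,(m-cx^2)\,u_j+\varepsilon^{13/4}W_j. \tag{18}
$$

We suppress the errors in $\delta$, which become $C_\varepsilon\delta^{1/2}$ after rescaling. Note that $\cos\vartheta=c+O(\varepsilon)$ and $m=O(\varepsilon^3)$. The half-sums and half-differences of the front equations are

$$
\begin{aligned}
x'&=-\varepsilon x+b\Delta\,\psi_1+O(\varepsilon^{13/4}),\\
b\psi_1'&=2qzx-\varepsilon\gamma\Delta\,\psi_1+O(\varepsilon^{17/4}),\\
z'&=-\varepsilon z+(1-qu_2)(m-cx^2)+O(\varepsilon^{13/4}),\\
bw&=m\sin\zeta+qx^2+O(\varepsilon^4).
\end{aligned} \tag{19}
$$

Insert (8) and (17) in the first three. Up to $O(\varepsilon^{1/4})$, they become

$$
\frac{dX}{ds}=Y,\qquad \frac{dZ}{ds}=-Z+\mathrm{sgn}(q)X^2,
$$

$$
\frac{d(X+Y)}{ds}=(g+\lambda-1-Z)X-(\lambda-1)(X+Y).
$$

This is the field $F$. The phase obeys $d\Phi/ds=\delta^2w/\varepsilon$, which is a remainder.

Since $\sin(\zeta+\vartheta)=-q+O(\varepsilon)$, the last line of (19) gives

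$$
w\cos\vartheta+m\sin\vartheta=-\frac qb\,(m-cx^2)+O(\varepsilon^4).
$$

In (16), this cancels the term produced by $\mathcal Lu=-1$. The first two terms of (18) have derivatives of order $\varepsilon^{7/2}$ or smaller. Therefore

$$
cW'=LW+O(\varepsilon^{1/4}). \tag{20}
$$

Take $V=(W,S,B)$. By (20), (15) and (12), the blocks of $\Lambda$ are

$$
\frac{L}{c\varepsilon},\qquad -\frac{2cr_j}{\varepsilon\delta},\qquad -\frac{e^{i(\pi/2-2\alpha)}}{4\varepsilon\delta^2}.
$$

These are finitely many fixed stable matrices, each multiplied by a factor of at least $1/\varepsilon$. This proves (10). Every substitution involves only one cluster and its neighboring sites, which proves locality and uniformity. ∎

We always choose $\varepsilon$ first and $\delta$ second. Once both are fixed, a sufficiently small change of $(\beta_3,\beta_5,\kappa)$ only adds small local terms to $\mathcal E$. It preserves the phase and reflection symmetries. The conclusions below therefore hold on an open set of coefficients independent of $N$.

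While the variables in (9) remain bounded, $|A_j|=1+O(\delta)$ on the clusters and $|A_j|=O(\delta^2)$ elsewhere. The phase differences stay within $O(\delta)$ of those in Lemma 1. This gives the assertions about fronts and phases in both theorems.

### D. Supercritical bifurcation to the beating regime

Let $K=1$. Replacing $B_j$ by $B_je^{-i\Phi}$ removes $\Phi$ from the other equations. By (10) and the smallness of $\mathcal E$, the invariant-manifold theorem [17] applies uniformly in $N$. It gives a locally attracting invariant graph $V=V(\mathbf X)$ over any fixed ball.

On this graph the vector field is as close to $F$ as desired in $C^5$, jointly in variables and parameters. It commutes with the reflection $(X,Y,Z)\mapsto(-X,-Y,Z)$. Hyperbolic equilibria of $F$ therefore persist, as do its nondegenerate pitchfork and Hopf bifurcations. When $\Phi$ is restored, equilibria become single-frequency clusters and cycles become beating clusters. It remains to analyze $F$.

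*Proof of Theorem 1(i) and (ii).* Use type (+) and $\lambda=\lambda_*$. The origin of (2) is stable for $g<0$. At $g=0$ it has a supercritical pitchfork, with leading equation $\lambda\,dX/ds=gX-X^3$.

The new equilibria $(\pm\sqrt g,0,g)$ have eigenvalues $\varsigma$ satisfying

$$
\varsigma^3+(1+\lambda)\varsigma^2+\lambda\varsigma+2g=0. \tag{21}
$$

They are stable for $0<g<g_H=\lambda(1+\lambda)/2$. At $g_H$ the roots are $-(1+\lambda)$ and $\pm i\omega$, with $\omega=\sqrt\lambda$.

This Hopf point was studied in [18]. We compute the coefficient that we need. Put $X=\sqrt g(1+\xi)$ and $Z=g(1+\eta)$, so that

$$
\xi_{ss}+\lambda\xi_s=-g\eta(1+\xi),\qquad \eta_s+\eta=2\xi+\xi^2.
$$

Expand

$$
\xi=\left(Ue^{i\omega s}+\xi_2U^2e^{2i\omega s}+\text{c.c.}\right)+\xi_0|U|^2+\dots,
$$

and expand $\eta$ likewise, with coefficients $\eta_1,\eta_2,\eta_0$. The first two orders give

$$
\eta_1=\frac2{1+i\omega},\qquad \eta_0=-\frac4{1+\lambda},\qquad \xi_0=-\frac{3+\lambda}{1+\lambda},
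$$

$$
\xi_2=\frac{3+5\lambda+2i\omega}{6(1+\lambda+2i\omega)},\qquad \eta_2=\frac{2(3-2i\omega)}{3(1+\lambda+2i\omega)}.
$$

The solvability condition at third order is

$$
2i\omega(1+\lambda+i\omega)\,U_s=-2(g-g_H)U-g_H(1+i\omega)(C_0+C_2)|U|^2U,
$$

where $C_0=\eta_0+2\eta_1\xi_0$ and $C_2=\eta_2+(\eta_1+\bar\eta_1)\xi_2$. Substitution yields

$$
\frac1\omega\,\mathrm{Im}\left[(1+2\lambda+i\omega\lambda)(C_0+C_2)\right]=\frac{12}{1+\lambda}-\frac{8(1+2\lambda)}{\lambda^2+6\lambda+1}.
$$

The radial part of the Hopf normal form is therefore

$$
\frac{d|U|}{ds}=\frac{|U|}{\lambda^2+3\lambda+1}\left[g-g_H-\frac{\lambda(1+12\lambda-\lambda^2)}{\lambda^2+6\lambda+1}\,|U|^2\right]+\dots \tag{22}
$$

At $\lambda_*$ the cubic coefficient is negative, so the bifurcation is nondegenerate and supercritical. ∎

*Proof of Theorem 2.* Use type (−), fix $g=-1$, and let $\lambda$ decrease through zero. The equations for $F$ are

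$$
X_{ss}+\lambda X_s+X=-ZX,\qquad Z_s+Z=-X^2.
$$

The origin is stable for $\lambda>0$. With $X=Ue^{is}+\text{c.c.}$, we find to second order

$$
Z=-2|U|^2-\left(\frac{U^2e^{2is}}{1+2i}+\text{c.c.}\right).
$$

The solvability condition is $2iU_s+i\lambda U=[2+(1+2i)^{-1}]|U|^2U$. Hence $d|U|/ds=-\lambda|U|/2-|U|^3/5+\dots$, which is supercritical. ∎

In both cases the front intensities are $1+2\delta^2(z\pm x)$. By (17), the oscillation of $z$ is smaller than that of $x$ by a factor $O(\varepsilon^{1/2})$. The two ends thus beat in opposition. To leading order the carrier is even about the center of the cluster and the side bands are odd, so the beats have spatial as well as temporal structure.

### E. Extensive chaos of stationary clusters

*Proof of Theorem 1(iii).* Use type (+) at $(\lambda_*,g_*)$, and let $\mathcal F^s$ be the flow of (2). A small change of $g$ can be included in $\mathcal E$, which gives the interval $J$.

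*Step 1: a uniform gap between rates.* Different clusters visit different parts of $\mathcal A$. We therefore need bounds that compare $E^s$ and $E^{cu}$ at different points.

The divergence of (2) is $-(1+\lambda)$. Area in $E^{cu}$ grows exponentially, and the angle between the two bundles is bounded below. For large $T$, it follows that $D\mathcal F^T$ has norm at most $e^{-(1+\lambda)T}$ on $E^s$.

Next, every ergodic measure on $\mathcal A$ has both exponents in $E^{cu}$ at least $-1$. There are three cases.

- If the measure is not carried by an equilibrium, the flow direction gives a zero exponent. This exponent belongs to $E^{cu}$, so the other one there is positive.
- At the origin, one eigenvalue is $-1$ and one is positive. Neither satisfies the bound for $E^s$, so both belong to $E^{cu}$.
- At any other equilibrium, (21) has no nonnegative real root. The two eigenvalues in $E^{cu}$ have positive sum, so they form a complex pair with positive real part.

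For a continuous subadditive cocycle on a compact set, the maximal growth rate equals the supremum of the rates of the ergodic measures [19]. Apply this to the logarithm of the norm of $(D\mathcal F^s|_{E^{cu}})^{-1}$. Since $\lambda>1$, we can fix $T$ so that, with $\Theta=e^{-2T}$, everywhere on $\mathcal A$

$$
\left\|(D\mathcal F^T|_{E^{cu}})^{-1}\right\|<\Theta^{-1},\qquad \left\|D\mathcal F^T|_{E^s}\right\|<\frac\Theta2,\qquad \left|\det D\mathcal F^T|_{E^{cu}}\right|>2. \tag{23}
$$

Extend the splitting continuously to a neighborhood of $\mathcal A$. By asymptotic stability, there are arbitrarily small open sets $\mathcal U\supset\mathcal A$ with $\mathcal F^T(\overline{\mathcal U})\subset\mathcal U$. Choose one on which the diagonal blocks of $D\mathcal F^T$ satisfy (23) and the off-diagonal blocks have norm below $\Theta/40$.

*Step 2: a trapping region for the array.* Let $\Psi$ be the time-$T$ map of (9), and define

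$$
\mathcal R=\{\mathbf X_n\in\mathcal U\text{ for all }n,\ \ \|V\|_\infty<1\},
$$

with arbitrary phases $\Phi_n$. We compare $\Psi$ with the map $\Psi_0(\mathbf X_n,\Phi_n,V)=(\mathcal F^T\mathbf X_n,\Phi_n,0)$.

Let $E_0$ bound the remainders and their first derivatives on a sufficiently large bounded set. Variation of constants gives

$$
V(s)=e^{\Lambda s}V(0)+\int_0^s\Lambda e^{\Lambda(s-s')}\mathcal E\,ds'.
$$

Together with (10) and Gronwall's inequality for each $\mathbf X_n$, this shows that solutions from $\mathcal R$ stay in that bounded set for $0\le s\le T$. It also gives

$$
\|\Psi-\Psi_0\|_\infty\le C_T\left(E_0+e^{-T/(C\varepsilon)}\right).
$$

Thus $\Psi(\mathcal R)\subset\mathcal R$ for small $\varepsilon$ and $\delta$.

The matrix $D\mathcal E$ has a bounded number of nonzero entries in each row and column. Its Euclidean operator norm is therefore at most $CE_0$, whatever the value of $N$. The same argument, applied to the variational equations, gives

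$$
\|D\Psi-D\Psi_0\|_2\le C_T\left(E_0+e^{-T/(C\varepsilon)}\right). \tag{24}
$$

*Step 3: volume expansion.* Split a tangent vector as $(v_u,v_s)$. The part $v_u$ collects the $E^{cu}$ and phase components of all clusters, and has dimension $3K$. The part $v_s$ collects the $E^s$ and $V$ components. Give each part the Euclidean sum norm of its components.

By (23) and (24), for small $\varepsilon$ and $\delta$ we have

$$
D\Psi=\begin{pmatrix}J_u&0\\0&J_s\end{pmatrix}+H\quad\text{on }\mathcal R.
$$

Here $\|J_u^{-1}\|\le\Theta^{-1}$, $\|J_s\|\le\Theta/2$ and $|\det J_u|\ge2^K$. Each of the four blocks of $H$ has norm at most $\Theta/20$.

Consider a subspace $v_s=\Gamma v_u$ with $\|\Gamma\|\le1$. The image $(\tilde v_u,\tilde v_s)$ of one of its vectors satisfies

$$
|\tilde v_u|\ge0.9\,\Theta|v_u|,\qquad |\tilde v_s|\le0.6\,\Theta|v_u|.
$$

The image subspace is therefore a graph of the same kind. Moreover,

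$$
\tilde v_u=J_u\left[I+J_u^{-1}(H_{uu}+H_{us}\Gamma)\right]v_u,
$$

and every singular value of the bracket is at least $0.9$. The projected $3K$-dimensional volume is thus multiplied at each step by at least

$$
2^K(0.9)^{3K}>1.4^K.
$$

Returning to the variables $A_j$, and allowing times between multiples of $T$, changes this volume by factors bounded in time. This proves (3) with

$$
h=\frac{\varepsilon\delta^2}{T}\ln1.4.
$$

*Step 4: exponents and entropy.* Along these trajectories, the Jacobian of (1) has norm at most some $C_1$ independent of $N$. Hence $\chi_i(t)\le C_1$. If $n(t)$ exponents exceed $h/6$, the sum in (3) is at most $C_1n(t)+hK/2$. It follows that $n(t)\ge hK/(3C_1)$ for large $t$.

The trajectories are bounded, so we may cut off the polynomial field (1) far from them and regard it as a smooth field on a torus. Result (a), applied to its time-one map, turns (3) into the entropy bound. ∎

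## IV. FURTHER REMARKS AND CONCLUSIONS

Linear nearest-neighbor coupling of identical bistable oscillators is enough to produce stationary clusters, a supercritical onset of beats and extensive chaos. No change in the range or topology of the interaction is needed. The clusters can have any prescribed size $M\ge3$, and in the chaotic regime they can fill a fraction $M/(M+2)$ of the array.

The mechanism is located at the fronts. The two end oscillators are weakly damped, and they communicate through the phases of the interior. The sign of $q=-\cos\phi_1$ determines the sign of the nonlinear feedback between them. For $q<0$ we obtained beats directly from a symmetric cluster. For $q>0$ we obtained the route to chaos.

Section III E uses only the smallness and locality of the remainders. The chaotic regime therefore survives sufficiently small site-dependent changes of all coefficients, with a tolerance independent of $N$. Since (3) holds for every trajectory in $\mathcal R$, that region contains no stable periodic orbit for any $g\in J$.

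The results concern Eq. (1), whose coefficients we have not derived from the convection problem. The open sets are small and depend on $M$. The modulation is weak and concentrated at the fronts, and different clusters interact weakly. We do not describe the bifurcations between the beating interval and $J$, nor the fluctuating fronts and the later loss of wavenumber splitting seen in [2].

## References

[1] P. C. Hohenberg and B. I. Shraiman, Physica D **37**, 109 (1989).

[2] M. A. Miranda and J. Burguete, arXiv:0901.3239 (2009).

[3] M. A. Miranda and J. Burguete, arXiv:0911.1861 (2009).

[4] N. K. Efremidis and D. N. Christodoulides, Phys. Rev. E **67**, 026606 (2003).

[5] A. Papangelo *et al.*, Commun. Nonlinear Sci. Numer. Simul. **44**, 108 (2017).

[6] J. L. Marín, F. Falo, P. J. Martínez and L. M. Floría, Phys. Rev. E **63**, 066603 (2001).

[7] E. Bergland, J. J. Bramburger and B. Sandstede, Physica D **472**, 134537 (2025); arXiv:2409.07546.

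[8] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[9] A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009).

[10] D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. **28**, 1713 (2010); arXiv:1002.3406.

[11] E. Karatetskaia, A. Kazakov, K. Safonov and D. Turaev, arXiv:2408.06435 (2024).

[12] A. L. Shilnikov, L. P. Shilnikov and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993).

[13] B. A. Malomed and A. A. Nepomnyashchy, Phys. Rev. A **42**, 6238 (1990).

[14] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **77**, 17 (2008).

[15] D. Burguet, Commun. Math. Phys. **375**, 1201 (2020); arXiv:1812.04308.

[16] M. J. Capiński, D. Turaev and P. Zgliczyński, Nonlinearity **31**, 5410 (2018); arXiv:1711.10404.

[17] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 6.

[18] J. Llibre and C. Pessoa, Nonlinear Dyn. **79**, 2197 (2015).

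[19] S. J. Schreiber, J. Differential Equations **148**, 334 (1998).
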